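# Resampling regularises dense graph dynamics: graphon diffusions with feedback and a sharp Hölder threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study dense graphs that evolve by Fleming–Viot resampling at rate $d>0$, by immigration, and by edge flips. The immigration and flip rates may depend on the current graph. If their modulus of continuity is asymptotically below $\frac d{50}\sqrt\delta$, the limiting martingale problem is well posed on the whole graphon space. Its solution is a strong Feller diffusion, is $\{0,1\}$-valued at all positive times, and converges to a unique equilibrium exponentially fast in total variation. The finite graphs mix in a time bounded independently of their size. The hypothesis is sharp up to the constant: with modulus $2d\sqrt\delta$, both the solution and the equilibrium can fail to be unique.

## 1. Introduction

### Previous results

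Athreya, den Hollander and Röllin [1] constructed diffusive graphon-valued processes from population models. Greven, den Hollander, Klimovsky and Winter [9, 10] characterised processes of this kind by martingale problems.

The main theorems of [9, §2.2] give well-posedness, the Feller property, path continuity, approximation by finite graphs, and weak convergence to equilibrium, for resampling with immigration at a constant rate. The graph is restricted to the closure of the disjoint unions of cliques. An extension allows edges inside a family to be switched on and off, at rates that depend on the genealogy but not on the other edges. The existence of a standard martingale problem on the full graphon space in the presence of immigration is questioned in [9, Appendix B.1].

Féray and Rivera-Lopez [7] later constructed a Feller diffusion on the whole graphon space for pure resampling. They diagonalised it, identified its equilibrium, and computed its separation distance to equilibrium. Their method uses an exact intertwining between graphs of different sizes, which graph-dependent rates in general destroy.

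There are three other related models.

- Bienvenu, Débarre and Lambert [4] studied the finite stationary graph under resampling and edge deletion at a constant rate.
- Garbe, Hladký, Šileikis and Skerman [8] studied graph-dependent edge updates without resampling. Their limits are deterministic and can be periodic.
- Athreya, den Hollander and Röllin [2] obtained a diffusion limit with feedback for a different mechanism, a two-colour voter model.

### What is new

We allow the flip and immigration rates to be nonlinear functions of degrees, codegrees, and any finite family of rooted subgraph densities. For this class we prove:

1. well-posedness and convergence from every initial graphon;
2. that $1/2$ is the critical Hölder exponent for uniqueness;
3. the strong Feller property, and mixing in total variation uniformly in the number of vertices, however strong a Lipschitz interaction is;
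4. that the process is a grapheme in the sense of [9] at all positive times, with no exceptional times.

Well-posedness, convergence and mixing also hold when the genealogy is part of the state.

Without resampling, uniqueness can fail for every Hölder exponent below $1$, so this is a form of regularisation by noise. Regularisation by Wright–Fisher noise is known for stochastic heat equations [3, 11], and sharp Hölder thresholds are known for degenerate finite-dimensional SDEs [5].

Our proof uses an approximate version of the intertwining method of Borodin and Olshanski, as developed in [7]. The error is controlled by a multiscale coupling based on Kingman's coalescent. Coupling through a common ancestor is a classical idea in the ergodic theory of Fleming–Viot processes.

## 2. Model and results

### Graphons

We use the following standard facts; see [12]. Let $\mathcal G_N$ be the set of simple graphs on $[N]$. Let $\mathcal W$ be the compact metric space of graphons with the cut distance $\delta_\square$, where graphons at distance zero are identified. The step graphon of a graph $G$ is $W_G$.

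The random graph $\mathbb G(k,W)$ is obtained by drawing independent uniform $x_1,\dots,x_k\in[0,1]$ and joining $i,j$ independently with probability $W(x_i,x_j)$. Almost surely $W_{\mathbb G(N,W)}\to W$. For $k\ge2$ and $g:\mathcal G_k\to\mathbb R$, put
$$\Lambda_kg(W)=\mathbb E\,g(\mathbb G(k,W)).$$
These *polynomials* form a dense subalgebra of $C(\mathcal W)$.

### Local statistics

Fix finite simple graphs $F_1,\dots,F_m$. Each has at least one edge and two non-adjacent roots, labelled $1$ and $2$. Define
$$t_F(W;x_1,x_2)=\int\prod_{ij\in E(F)}W(x_i,x_j)\prod_{i\ge3}\mathrm dx_i,\qquad \tau=(t_{F_1},\dots,t_{F_m}).$$
Roots may be isolated, so degrees, codegrees and global subgraph densities are all of this form. For vertices $v\ne w$ of $G$, let $\tau(G;v,w)$ be the value of $\tau(W_G;\cdot,\cdot)$ on the corresponding cell. On $\mathbb R^m$ we use the norm
$$|y|=\frac{\sum_l|y_l|}{\sum_l|E(F_l)|}.$$

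### Dynamics

Fix $d>0$, $p\in[0,1]$, and continuous functions $a_0,a_1,c:[0,1]^m\to[0,\infty)$. We require that $c$ depend only on those coordinates for which root $2$ is isolated. Thus $c(\tau(G;v,w))$ does not depend on $w$.

The Markov chain $G^N$ on $\mathcal G_N$ has three kinds of transition.

- **Resampling, $G\to G^{u\to v}$.** For each ordered pair $u\neq v$, at rate $d/2$, the vertex $v$ loses its edges and is joined to the neighbours of $u$ other than $v$. It is joined to $u$ with probability $p$.
- **Flips, $G\to G^{vw}$.** For each ordered pair $v\ne w$, the state $G_{vw}\in\{0,1\}$ is reversed at rate $\frac12a_{G_{vw}}(\tau(G;v,w))$.
- **Immigration, $G\to G^v$.** Each vertex $v$ is replaced by an isolated vertex at rate $c(\tau(G;v,\cdot))$.

The case $p=1$, $a_0=a_1=0$, $c$ constant is the Fleming–Viot model with diffuse immigration of [9, §4.1.1] and [10]. The case $a_0=a_1=c=0$ gives the diffusion of [7], up to a constant time change.

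For an array $y=(y_{ij})$ of points of $[0,1]^m$, put
$$\begin{aligned}\mathcal L_k^yg(G)=\sum_{i\ne j}\Big\{&\frac d2\big[\mathbb Eg(G^{i\to j})-g(G)\big]+\frac{a_{G_{ij}}(y_{ij})}2\big[g(G^{ij})-g(G)\big]\\&+\frac{c(y_{ij})}{k-1}\big[g(G^i)-g(G)\big]\Big\}.\end{aligned}$$
The generator $L_N$ of $G^N$ is $\mathcal L_N^y$ with $y_{ij}=\tau(G;i,j)$. The limiting operator is
$$A\Lambda_kg(W)=\mathbb E\big[\mathcal L_k^yg(\mathbb G(k,W))\big],\qquad y_{ij}=\tau(W;x_i,x_j).\tag{1}$$

A *solution* is a càdlàg $\mathcal W$-valued process $X$ such that
$$\Lambda_kg(X_t)-\int_0^tA\Lambda_kg(X_s)\,\mathrm ds$$
is a martingale for every pair $(k,g)$. Lemma 3 gives solutions from every point. Differentiating expectations at time $0$ then shows that (1) depends only on the function $\Lambda_kg$.

Define the modulus of continuity
$$\omega(\delta)=\sup_{|y-y'|\le\delta}\Big(\max_{e\in\{0,1\}}|a_e(y)-a_e(y')|+2|c(y)-c(y')|\Big).$$
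Our hypothesis is
$$\limsup_{\delta\downarrow0}\frac{\omega(\delta)}{\sqrt\delta}<\frac d{50}.\tag{H}$$
It holds for every $d>0$ if the rates are $\alpha$-Hölder with $\alpha>1/2$, whatever their Hölder constants.

### Results

**Theorem 1.** Assume (H).

**(a)** For every initial law on $\mathcal W$ there is a solution $X$, unique in law. It has continuous paths and is a strong Markov process with a Feller semigroup $(P_t)$.

**(b)** If $W_{G^N_0}\Rightarrow X_0$, then $(W_{G_t^N})_{t\ge0}\Rightarrow X$ in $D([0,\infty),\mathcal W)$.

**(c)** The processes $G^N$ and $X$ have unique stationary laws $\pi_N$ and $\pi$. There are $C,\lambda>0$ such that, for all $N,G,W,t$,
$$\|\mathbb P_G(G^N_t\in\cdot)-\pi_N\|_{TV}\le Ce^{-\lambda t},\qquad\|P_t(W,\cdot)-\pi\|_{TV}\le Ce^{-\lambda t}.$$
The image of $\pi_N$ in $\mathcal W$ converges weakly to $\pi$.

**(d)** For each $t>0$ there is $C_t$ such that, for all $k\ge2$ and all $W,W'$,
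$$\|P_t(W,\cdot)-P_t(W',\cdot)\|_{TV}\le C_tk^{-9/20}+\|\mathrm{Law}\,\mathbb G(k,W)-\mathrm{Law}\,\mathbb G(k,W')\|_{TV}.$$
In particular, $P_t$ is strong Feller and is a compact operator on $C(\mathcal W)$.

**(e)** Almost surely, for all $t>0$, the graphon $X_t$ is $\{0,1\}$-valued almost everywhere.

In the language of [9], part (e) says that the path lies in the grapheme space $\mathbb G^{\langle\rangle}$ for all $t>0$.

**Theorem 2 (sharpness).** Let $p=1$ and $a_0=c=0$. Let each edge be deleted at rate $\varphi(\rho)$, where $\rho(W)=1-\int W$. Suppose that $\varphi\ge0$ is continuous, $\varphi(0)=0$, and $\varphi(\rho)\ge2d\sqrt\rho$ for all small $\rho$. Then there are two continuous solutions with different laws started from $W\equiv1$. There are also two stationary solutions with different marginal laws.

Theorem 2 applies to $\varphi(\rho)=K\rho^\alpha$ for every $K>0$ and $0<\alpha<1/2$. It also applies to $\varphi(\rho)=2d\sqrt\rho$, for which $\omega(\delta)=2d\sqrt\delta$ when $\delta\le 1$.

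For comparison, take $d=0$ and $\varphi(\rho)=\rho^\alpha$. The constant graphons $1-\rho_t$ form a solution whenever $\dot\rho=\rho^\alpha(1-\rho)$, so uniqueness fails for every $0<\alpha<1$.

The version with genealogies is Theorem 3 in Section 9. Below, constants $C$ may depend on the model, but never on $N$ or on the state.

## 3. Generators and existence

**Lemma 1.** For $G=\mathbb G(N,W)$, uniformly in $W$,
$$\mathbb E|\tau(G;1,2)-\tau(W;x_1,x_2)|\le CN^{-1/2}.$$

*Proof.* The number $t_F(G;1,2)$ is the average of the homomorphism indicators $I_\phi$ over all maps $\phi$ from the non-root vertices of $F$ to $[N]$. Call $\phi$ good if it is injective and avoids $\{1,2\}$. For good $\phi$,
$$\mathbb E[I_\phi\mid x_1,x_2]=t_F(W;x_1,x_2).$$
Because the roots are non-adjacent, good maps with disjoint ranges give indicators that are independent given $x_1,x_2$. All but a fraction $O(1/N)$ of the pairs $(\phi,\phi')$ are of this kind. The mean square error is therefore $O(1/N)$. ∎

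It follows that $A\Lambda_kg$ is the uniform limit of the polynomials obtained by using $y_{ij}=\tau(\mathbb G(n,W);i,j)$ in (1). Hence it is a well-defined continuous function on $\mathcal W$.

For $g:\mathcal G_k\to\mathbb R$ and $N\ge k$, let $g_N(G)=\mathbb E\,g(G[\iota])$. Here $\iota:[k]\to[N]$ is a uniform injection and $G[\iota]$ is the induced graph on $[k]$. By exchangeability, $\Lambda_Ng_N=\Lambda_kg$. For $h:\mathcal G_N\to\mathbb R$ put
$$\operatorname{Lip}(h)=\binom N2\max_{G,\ v\ne w}|h(G^{vw})-h(G)|.$$
A given pair lies in the sample with probability $\binom k2/\binom N2$, so $\operatorname{Lip}(g_N)\le k^2\|g\|_\infty$.

Under (H), choose $\kappa<d/50$ and $\kappa'<\infty$ such that
$$\omega(\delta)\le\bar\omega(\delta):=\kappa\sqrt\delta+\kappa'\delta\qquad(\delta\ge0).$$
The function $\bar\omega$ is increasing and concave. Fix $\delta_0\in(0,1)$ such that $\bar\omega(\delta)\le\frac d{50}\sqrt\delta$ for $\delta\le2\delta_0$.

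**Lemma 2.**

(i) For fixed $k$ and $g$, uniformly in $G\in\mathcal G_N$,
$$g_N(G)=\Lambda_kg(W_G)+O(1/N),\qquad L_Ng_N(G)=A\Lambda_kg(W_G)+O(1/N).$$

(ii) Under (H), every $h:\mathcal G_N\to\mathbb R$ satisfies
$$\|A\Lambda_Nh-\Lambda_NL_Nh\|_\infty\le CN^{-1/4}\operatorname{Lip}(h).$$

*Proof.* (i) A resampling $u\to v$ with $v$ outside the range of $\iota$ does not change $G[\iota]$. If $v=\iota(j)$ and $u$ is outside the range, its effect is to replace $\iota(j)$ by $u$. These terms cancel on averaging over $\iota$ and summing over $u$, because the modified injection is again uniform. The remaining terms give
$$L_Ng_N(G)=\mathbb E\big[\mathcal L_k^yg(G[\iota])\big],\qquad y_{ij}=\tau(G;\iota(i),\iota(j)).$$
Sampling from $W_G$ is sampling with replacement, which differs from sampling without replacement with probability $O(1/N)$. Both claims follow.

(ii) Let $G=\mathbb G(N,W)$. Both functions are expectations of $\mathcal L_N^yh(G)$, with $y_{ij}=\tau(W;x_i,x_j)$ and $y_{ij}=\tau(G;i,j)$ respectively. The resampling terms coincide. A flip changes one pair and an immigration changes at most $N-1$ pairs. By exchangeability, the difference is at most
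$$\operatorname{Lip}(h)\,\mathbb E\,\omega\big(|\tau(G;1,2)-\tau(W;x_1,x_2)|\big)\le\operatorname{Lip}(h)\,\bar\omega(CN^{-1/2}),$$
where we used Jensen's inequality and Lemma 1. ∎

**Lemma 3.** For any continuous rates and any initial laws, the processes $X^N=W_{G^N}$ are relatively compact in law. Every limit point is a solution with continuous paths. The same holds for any sequence of continuous solutions whose rates converge uniformly to $(a_0,a_1,c)$.

*Proof.* We use the criterion of [6, Theorems 3.9.1 and 3.9.4]. On a compact metric space, relative compactness holds if, for each $f$ in a dense algebra, $f(X^N)$ is uniformly within $o(1)$ of a martingale plus the time integral of a uniformly bounded process. Lemma 2(i) verifies this for polynomials.

Each jump affects only pairs at one vertex, so it changes $g_N$ by $O(1/N)$. Thus limit points have continuous paths.

The martingales $g_N(G^N_t)-\int_0^tL_Ng_N(G^N_s)\,\mathrm ds$ are uniformly bounded on bounded time intervals. By Lemma 2(i) and the continuity of $A\Lambda_kg$, the martingale property passes to the limit. The last assertion follows in the same way, because the functions (1) converge uniformly when the rates do. ∎

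Taking $G^N_0=\mathbb G(N,X_0)$ gives existence for every initial law.

## 4. The coupling estimate

### Graphical construction

Let $B\ge1$ bound $a_0,a_1,c$. Take independent Poisson processes of

- *arrows* $u\to v$, at rate $d/2$ per ordered pair, each carrying a Bernoulli($p$) coin;
- *edge marks*, at rate $B/2$ per ordered pair;
- *vertex marks*, at rate $B$ per vertex.

Arrows perform resampling. Each mark carries an independent uniform label in $[0,B]$. It is accepted, and performs a flip or an immigration, if its label is below the current value of $a_{G_{vw}}$ or of $c$, respectively.

Run two chains $G,G'$ with the same arrows and marks. For a set $H$ of unordered pairs, write $\|H\|=|H|/\binom N2$. Let $H_t$ be the set of pairs on which $G_t$ and $G'_t$ differ, and put $D_t=\|H_t\|$. Once $D$ reaches $0$, it stays there.

Trace lineages backwards in time, moving from $v$ to $u$ at each arrow $u\to v$. Let $V_t\subseteq[N]$ be the set of time-$0$ ancestors of the vertices at time $t$, and let $K_t=|V_t|$. The sets $V_t$ decrease in $t$, and their laws are invariant under permutations of $[N]$.

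**Lemma 4.**

(i) For $t>0$,
$$\mathbb E\binom{K_t}2\le\frac4{(dt)^2},\qquad\mathbb P(K_t>k)\le\frac8{(dtk)^2},\qquad\inf_N\mathbb P(K_t=1)>0.$$

(ii) Suppose that the marks are independent of the arrows and initial graphs jointly. On the event that $G_0$ and $G_0'$ induce the same graph on $V_t$,
$$\mathbb E[D_t\mid\text{arrows},G_0,G_0']\le3Bt.$$

*Proof.* (i) The variable $K_t$ has the law at time $t$ of Kingman's death chain, which starts at $N$ and jumps from $k$ to $k-1$ at rate $d\binom k2$. Put $J=\binom K2$. Since $K-1\ge\sqrt J$,
$$\frac{\mathrm d}{\mathrm dt}\mathbb EJ_t=-d\,\mathbb E[J_t(K_t-1)]\le-d\,(\mathbb EJ_t)^{3/2}.$$
Integration gives the first bound, and Markov's inequality gives the second.

The time needed to reach $1$ is dominated by a sum of independent exponential variables with rates $d\binom k2$, $k\ge2$. Their means are summable, so a sufficiently far tail of the sum is below $t/2$ with positive probability. The same is true of the finitely many remaining terms. This gives the third claim.

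(ii) Follow the lineages of $v$ and $w$ back from time $t$ until they merge or reach time $0$. Suppose that no vertex mark lies on either lineage and that no edge mark lies on the pair they occupy. Then the state of $vw$ is either the coin of the merging arrow or the initial state of a pair in $V_t$. In both cases the two chains agree on $vw$. Given the arrows, the probability of such a mark is at most $3Bt$. ∎

### Contraction at one scale

Assume (H) until the end of Section 7, and put $\gamma=9/10$.

The next lemma explains the exponent $1/2$. Resampling is likely to remove a disagreement of density $\delta$ in time of order $\sqrt\delta/d$. In that time, feedback creates new disagreement of density of order $\omega(\delta)\sqrt\delta/d$.

**Lemma 5.** Let $D_0=\delta\le\delta_0$ and $s=8\sqrt\delta/d$. Then
$$\sup_{t\le s}\mathbb ED_t\le1.2\,\delta,\qquad\mathbb ED_s^\gamma\le0.98\,\delta^\gamma.$$

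*Proof.* We may assume $\delta>0$.

*Effect of arrows.* An arrow $u\to v$ replaces $H$ by a set $\Theta_{uv}H$. It is obtained by deleting all pairs at $v$ and then adding $vw$ whenever $uw\in H$ and $w\ne v$. The map $\Theta_{uv}$ preserves unions and inclusions. Moreover,
$$\sum_{u\ne v}\big(|\Theta_{uv}H|-|H|\big)=\sum_{u\ne v}\big(\deg_Hu-\mathbf 1_{uv\in H}-\deg_Hv\big)=-2|H|.\tag{2}$$

*Effect of marks.* Map the roots of $F_l$ to a uniform ordered pair of distinct vertices, and map its other vertices independently and uniformly to $[N]$. Each edge has at most one root as an endpoint. Its image is therefore uniform on $[N]^2$, and lies in $H_t$ with probability at most $D_t$. A union bound over the edges gives
$$\frac1{N(N-1)}\sum_{v\ne w}|\tau(G_t;v,w)-\tau(G'_t;v,w)|\le D_t.$$
A pair can enter $H$ at a mark only if exactly one chain accepts that mark. An edge mark adds at most one pair, on which the chains previously agreed. A vertex mark adds at most $N-1$ pairs. Hence the rate at which pairs enter $H$ through marks, divided by $\binom N2$, is at most
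$$\frac1{N(N-1)}\sum_{v\ne w}\omega\big(|\tau(G_t;v,w)-\tau(G'_t;v,w)|\big)\le\bar\omega(D_t).\tag{3}$$

*Old and new disagreement.* Define sets of pairs $O_t$ and $Y_t$, with $O_0=H_0$ and $Y_0=\emptyset$. At each arrow, apply $\Theta_{uv}$ to both. At each mark, leave $O$ unchanged and add to $Y$ the pairs that enter $H$. By induction over the events, $H_t\subseteq O_t\cup Y_t$. By (2), (3) and Jensen's inequality,
$$\mathbb E\|O_t\|\le\delta,\qquad\mathbb E\|Y_t\|\le\int_0^t\bar\omega(\mathbb ED_r)\,\mathrm dr.$$
If $t\le s$ and $\mathbb ED_r\le1.2\,\delta$ on $[0,t]$, then
$$\mathbb E\|Y_t\|\le\frac{8\sqrt\delta}d\cdot\frac d{50}\sqrt{1.2\,\delta}\le0.18\,\delta,$$
and so $\mathbb ED_t\le1.18\,\delta$. Since $t\mapsto\mathbb ED_t$ is continuous, these bounds hold throughout $[0,s]$.

The set $O_s$ is nonempty only if some pair of $H_0$ lies inside $V_s$. By permutation invariance and Lemma 4,
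$$\mathbb P(O_s\ne\emptyset)\le\delta\,\mathbb E\binom{K_s}2\le\frac1{16}.$$
Subadditivity of $x^\gamma$ and Hölder's inequality now give
$$\mathbb ED_s^\gamma\le(\mathbb E\|O_s\|)^\gamma\,\mathbb P(O_s\ne\emptyset)^{1-\gamma}+(\mathbb E\|Y_s\|)^\gamma\le\big(16^{-1/10}+0.18^{9/10}\big)\delta^\gamma.$$
The two numbers in brackets are less than $0.76$ and $0.22$. ∎

### Iteration over scales

**Proposition 6.** There is $C_*$ such that, for all $N$, all deterministic $G_0,G'_0$, and all $t>0$,
$$\mathbb ED_t\le C_*D_0^\gamma,\qquad\mathbb P(G_t\ne G_t')\le C_*\Big(\frac{D_0}{(t\wedge1)^2}\Big)^\gamma.$$

*Proof.* Define stopping times by
$$T_0=0,\qquad Z_j=D_{T_j},\qquad T_{j+1}=T_j+8\sqrt{Z_j}/d.$$
Fix $b\in(0,\delta_0]$ and $\theta=0.99$. Let $\sigma$ be the first $j\ge0$ with $Z_j>b\theta^j$. Lemma 5 and the strong Markov property give
$$\mathbb E[Z_j^\gamma;\ \sigma\ge j]\le0.98^jD_0^\gamma.\tag{4}$$
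By Markov's inequality,
$$\mathbb P(\sigma<\infty)\le\sum_{j\ge0}\Big(\frac{0.98}{\theta^\gamma}\Big)^j\Big(\frac{D_0}b\Big)^\gamma\le99\Big(\frac{D_0}b\Big)^\gamma.\tag{5}$$

On $\{\sigma=\infty\}$ we have $Z_j=0$ for large $j$, because $D$ takes finitely many values. On the same event, for every $j$,
$$T_j\le\frac{8\sqrt b}{d(1-\sqrt\theta)}\le\frac{1600\sqrt b}d.$$
Taking $b=\min\{\delta_0,(dt/1600)^2\}$ in (5) proves the second bound.

For the first bound, take $b=\delta_0$. On $\{\sigma=\infty\}$, either $D_t=0$ or $T_j\le t<T_{j+1}$ for some $j$. The event $\{\sigma>j,\ T_j\le t<T_{j+1}\}$ is determined at time $T_j$. The first part of Lemma 5 therefore gives
$$\mathbb ED_t\le\mathbb P(\sigma<\infty)+1.2\sum_{j\ge0}\mathbb E[Z_j;\ \sigma>j].$$
Now use $Z_j\le Z_j^\gamma$, (4) and (5). ∎

## 5. Proof of Theorem 1(a) and (b)

Fix $g:\mathcal G_k\to\mathbb R$, and put $h_t=e^{tL_N}g_N$ for $N\ge k$. Apply Proposition 6 to two graphs that differ in one pair. This gives, for all $t\ge0$,
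$$\operatorname{Lip}(h_t)\le C\operatorname{Lip}(g_N)\binom N2^{1-\gamma}\le Ck^2\|g\|_\infty N^{1/5}.\tag{6}$$

Let $X$ be any solution, with initial law $\mu$. The functions on $\mathcal G_N$ form a finite-dimensional space. Expanding $h_{t-s}$ in a basis and using the martingale property shows that $s\mapsto\mathbb E\Lambda_Nh_{t-s}(X_s)$ is absolutely continuous, with derivative
$$\mathbb E\big[(A\Lambda_Nh_{t-s}-\Lambda_NL_Nh_{t-s})(X_s)\big].$$
Integrate over $[0,t]$, and use $\Lambda_Nh_0=\Lambda_kg$, Lemma 2(ii) and (6). We obtain
$$\Big|\mathbb E\Lambda_kg(X_t)-\int\Lambda_Nh_t\,\mathrm d\mu\Big|\le Ck^2\|g\|_\infty\,t\,N^{-1/20}.$$

The integral depends on $X$ only through $\mu$. Letting $N\to\infty$, we see that $\mu$ determines the law of $X_t$. Uniqueness of one-dimensional distributions for every initial law implies uniqueness in law and the Markov property [6, Theorem 4.4.2 and Corollary 4.4.3]. Together with Lemma 3, this gives path continuity and part (b).

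If $W_n\to W$, then Lemma 3 and uniqueness show that the solutions started at $W_n$ converge to the solution started at $W$. Thus $P_t$ preserves $C(\mathcal W)$. For polynomials $f$ we have $\|P_tf-f\|_\infty\le t\|Af\|_\infty$, so the semigroup is strongly continuous. It is therefore Feller, and the process is strong Markov. ∎

## 6. Proof of Theorem 1(c) and (d)

We use the fact that total variation distance is jointly lower semicontinuous under weak convergence.

**Part (c).** Choose $s\in(0,1]$ with $C_*(3Bs)^\gamma\le1/2$. On $\{K_s=1\}$, any two initial graphs agree on $V_s$. Lemma 4(ii), Proposition 6 applied at time $s$, and Jensen's inequality give
$$\mathbb P(G_{s+1}\ne G'_{s+1}\mid K_s=1)\le\tfrac12.$$
Hence, for all $N$ and all initial graphs,
$$\mathbb P(G_2=G_2')\ge q:=\tfrac12\inf_N\mathbb P(K_s=1)>0.$$
Iteration gives $\mathbb P(G_t\ne G'_t)\le(1-q)^{\lfloor t/2\rfloor}$. By part (b) and lower semicontinuity,
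$$\|P_t(W,\cdot)-P_t(W',\cdot)\|_{TV}\le(1-q)^{\lfloor t/2\rfloor}.$$

Stationary laws exist because the processes are Feller on compact spaces. Integrating the second initial state against a stationary law proves the stated bounds and uniqueness.

Finally, let $W_{G_0^N}\to W$ and $f\in C(\mathcal W)$. Then
$$\Big|\int f(W_G)\,\pi_N(\mathrm dG)-\int f\,\mathrm d\pi\Big|\le4C\|f\|_\infty e^{-\lambda t}+\big|\mathbb Ef(W_{G_t^N})-P_tf(W)\big|.$$
Let $N\to\infty$ and then $t\to\infty$.

**Part (d).** Put $s=k^{-1/2}$. By enlarging $C_t$, we may assume $s\le t/2$. Choose graphs $\Gamma_N,\Gamma_N'\in\mathcal G_N$ converging to $W,W'$. Let $\Delta_N$ be the total variation distance between their $k$-vertex samples without replacement. As $N\to\infty$, $\Delta_N$ converges to the last term in (d).

First draw the arrows on $[0,s]$. Given these arrows, choose relabellings $G_0,G'_0$ of $\Gamma_N,\Gamma'_N$, each conditionally uniform. On $\{K_s\le k\}$, couple them maximally on a $k$-set containing $V_s$. They then agree on $V_s$ with conditional probability at least $1-\Delta_N$. Draw the marks and the remaining arrows independently.

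Each of $G_0,G_0'$ is, on its own, independent of the graphical construction. The dynamics commutes with relabelling, so $W_{G_t}$ and $W_{G'_t}$ have the laws obtained by starting from $\Gamma_N$ and $\Gamma_N'$. Lemma 4, and Proposition 6 applied at time $s$, give
$$\mathbb P(G_t\ne G_t')\le\frac8{d^2k}+\Delta_N+C_*\Big(\frac{3Bk^{-1/2}}{((t/2)\wedge1)^2}\Big)^\gamma.$$
Letting $N\to\infty$ proves the inequality.

For fixed $k$, the law of $\mathbb G(k,W)$ is continuous in $W$. Hence the functions $P_tf$, with $f$ Borel and $|f|\le1$, are equicontinuous. This gives the strong Feller property, and compactness follows from the Arzelà–Ascoli theorem. ∎

## 7. Proof of Theorem 1(e)

Let $R_k(W)$ be the infimum of $\|W-S\|_1$ over all $\{0,1\}$-valued step graphons $S$ with at most $k$ measurable steps. For such $S$,
$$\|W-S\|_1=\int S+\int W(1-2S).$$
Also, $R_k$ is invariant under measure-preserving bijections. It is therefore $k^2$-Lipschitz for $\delta_\square$. Since $\int\min(W,1-W)\le R_k(W)$, it suffices to prove that, for $0<\varepsilon<T$,
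$$\zeta_\varepsilon:=\inf_k\ \sup_{\varepsilon\le t\le T}R_k(X_t)=0\quad\text{almost surely.}$$

In the finite system, define sets of pairs $Q_t$ with $Q_0=\emptyset$ as follows. An arrow replaces $Q$ by $\Theta_{uv}Q\cup\{uv\}$. An edge mark adds its pair, and a vertex mark adds all pairs at its vertex, whether or not the mark is accepted.

Thus $vw\notin Q_t$ exactly when the lineages of $v$ and $w$ reach time $0$ without merging or meeting a mark. In that case $vw$ has the initial state of its ancestral pair. Partitioning the vertices by their ancestors shows that
$$R_k(W_{G_t})\le\|Q_t\|\qquad\text{for all }t\ge\varepsilon,\text{ on }\{K_\varepsilon\le k\}.\tag{7}$$
By (2), arrows give $\|Q_t\|$ the drift $d(1-\|Q_t\|)\ge0$. Marks only enlarge $Q$. Hence $\|Q_t\|$ is a submartingale.

We claim that
$$\mathbb E\|Q_{2\varepsilon}\|^2\le C(\varepsilon^2+N^{-1}).\tag{8}$$
The left side is the probability that two independent uniform pairs both lie in $Q_{2\varepsilon}$. The pairs intersect with probability $O(1/N)$.

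If they are disjoint, trace their four lineages backwards. The relevant events are mergers, vertex marks on these lineages, and edge marks on the two ancestral pairs. Their total rate is at most $6d+6B$. The first such event cannot put both pairs in $Q_{2\varepsilon}$, so at least two events are needed. This has probability $O(\varepsilon^2)$, which proves (8).

By (7), (8), Doob's inequality and Lemma 4, for every initial graph and every $\eta>0$,
$$\mathbb P\Big(\sup_{\varepsilon\le t\le2\varepsilon}R_k(W_{G_t})>\eta\Big)\le\frac{C(\varepsilon^2+N^{-1})}{\eta^2}+\frac8{(d\varepsilon k)^2}.$$
Cover $[\varepsilon,T]$ by at most $T/\varepsilon$ intervals of length $\varepsilon$, and use the Markov property. Let $N\to\infty$, using part (b) and path continuity, and then let $k\to\infty$. We get
$$\mathbb P(\zeta_\varepsilon>\eta)\le CT\varepsilon/\eta^2.$$
Since $\zeta_\varepsilon$ can only increase as $\varepsilon$ decreases, it vanishes almost surely for every $\varepsilon$. ∎

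## 8. Proof of Theorem 2

The constant path $X_t\equiv1$ is a stationary solution. Indeed, resampling with $p=1$ preserves complete graphs, and $\varphi(0)=0$.

To construct other solutions, choose polynomials $\varphi_\varepsilon$ with $\varphi+\varepsilon\le\varphi_\varepsilon\le\varphi+2\varepsilon$ on $[0,1]$. Theorem 1 applies to the corresponding operators $A_\varepsilon$. Let $X^\varepsilon$ be a solution for $A_\varepsilon$, with any initial law.

Let $f_n(W)$ be the probability that $\mathbb G(n,W)$ is complete, with $f_1=1$. (Clique counts under a constant deletion rate were studied in [4].) The graph $G^{i\to j}$ is complete exactly when $G$ with $j$ removed is complete. Therefore
$$A_\varepsilon f_n=\binom n2\big[d(f_{n-1}-f_n)-\varphi_\varepsilon(\rho)f_n\big].$$
The polynomial $\Psi_M=\sum_{n=2}^Mf_n/\binom n2$ takes values in $[0,2]$, and the sum telescopes:
$$A_\varepsilon\Psi_M=d(1-f_M)-\varphi_\varepsilon(\rho)\sum_{n=2}^Mf_n.$$
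The martingale property and monotone convergence give
$$\mathbb E\int_0^T\Big(\varphi_\varepsilon(\rho)\sum_{n\ge2}f_n\Big)(X^\varepsilon_t)\,\mathrm dt\le dT+2.\tag{9}$$

A union bound gives $f_n\ge(1-n^2\rho/2)_+$. Hence, for $\rho>0$,
$$\sum_{n\ge2}f_n\ge\int_2^\infty(1-x^2\rho/2)_+\,\mathrm dx\ge\frac23\sqrt{\frac2\rho}-2.$$
For small $\rho>0$, the integrand in (9) is thus at least $d\big(\frac{4\sqrt2}3-4\sqrt\rho\big)$. At $\rho=0$ it is infinite, because $\varphi_\varepsilon(0)>0$.

So there is $\rho_0>0$, independent of $\varepsilon$, such that the integrand is at least $3d/2$ on $\{\rho<\rho_0\}$. With $T=8/d$, inequality (9) becomes
$$\frac1T\int_0^T\mathbb P\big(\rho(X^\varepsilon_t)<\rho_0\big)\,\mathrm dt\le\frac56.\tag{10}$$

By Lemma 3, along a sequence $\varepsilon\downarrow0$ the processes $X^\varepsilon$ converge to a continuous solution $X$ for $A$. The set $\{\rho<\rho_0\}$ is open, so the portmanteau theorem and Fatou's lemma show that $X$ also satisfies (10). The constant path does not.

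Taking $X_0^\varepsilon\equiv1$ gives a second solution from $W\equiv1$. Taking each $X^\varepsilon$ stationary gives a stationary solution with $\mathbb P(\rho(X_0)\ge\rho_0)\ge1/6$. ∎

## 9. Keeping track of the genealogy

The state in [9] also records genealogical distances $r$. We encode them by $z=e^{-r}\in[0,1]$. A *decorated graph* is a symmetric array
$$\xi_{vw}=(G_{vw},z_{vw})\in\{0,1\}\times[0,1],\qquad v\ne w.$$
The graph evolves as before, and $z$ evolves as follows.

- Between events, $\dot z_{vw}=-2z_{vw}$.
- An arrow $u\to v$ sets $z_{uv}=1$, and sets $z_{vw}=z_{uw}$ for $w\neq u,v$.
- An immigration at $v$ sets every $z_{vw}$ to $0$. Thus immigrants are at infinite distance from all other vertices.

Let $\widehat{\mathcal W}$ be the set of laws of exchangeable decorated graphs on $\mathbb N$ whose restrictions to disjoint vertex sets are independent. Both conditions are closed under weak convergence, so $\widehat{\mathcal W}$ is compact and metrisable. Every metric grapheme $(\mathcal I,r,h,\mu)$ of [9] defines an element of $\widehat{\mathcal W}$ by independent sampling. No compatibility between $h$ and $r$ is needed. A finite decorated graph is embedded by sampling with replacement, giving the value $(0,1)$ to a repeated vertex.

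For $\nu\in\widehat{\mathcal W}$ put $\Lambda_kg(\nu)=\mathbb E_\nu\, g(\xi|_{[k]})$, where $g$ is a polynomial in $z$ whose coefficients depend on $G$. By the independence property, these functions form an algebra. They separate points, so they are dense.

The graph marginal of $\nu$ is the law of $\mathbb G(\infty,W)$ for some graphon $W$ [12, Chapter 11]. By Lemma 1, $\tau(G|_{[n]};i,j)$ converges in $L^1(\nu)$, at rate $O(n^{-1/2})$, to a limit $y_{ij}$. Define $\widehat A$ by (1), using these $y_{ij}$ and the decorated transitions, and adding $-2\sum_{i<j}z_{ij}\,\partial/\partial z_{ij}$ to $\mathcal L_k^y$.

**Theorem 3.** Under (H), parts (a), (b) and (c) of Theorem 1 hold for the decorated chains and for $\widehat A$ on $\widehat{\mathcal W}$. If $r$ initially satisfies the ultrametric inequality, it does so at all times.

*Proof.* We check each ingredient of the earlier proof.

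*Approximation and existence.* Under $\nu$, the variable $g_N(\xi|_{[N]})$ has mean $\Lambda_kg(\nu)$ and variance $O(1/N)$. So the $N$-vertex samples converge to $\nu$ in probability.

Define $\operatorname{Lip}$ by allowing an arbitrary change in the entry of one pair. The flow of $z$ commutes with restriction to a sample, so it contributes no additional error in Lemma 2(i). It contributes identical terms to the two sides of Lemma 2(ii). Hence Lemmas 2 and 3 hold.

*Coupling.* Let $H_t$ be the set of pairs on which $\xi_t$ and $\xi'_t$ differ. The flow leaves $H$ unchanged, and arrows act on it by $\Theta_{uv}$. A mark can add pairs only if exactly one chain accepts it. The underlying graphs differ only on $H_t$, so (3) still holds.

The decorated state of a pair whose lineages meet no mark is determined by the arrows and by $\xi_0|_{V_t}$. This gives Lemma 4(ii). These are the only properties of the state used in Lemma 5 and Proposition 6, so both remain valid.

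*Uniqueness and mixing.* The jump rates do not depend on $z$. Hence $L_N$ preserves the finite-dimensional space of functions that are polynomials in $z$ of degree at most $\deg g$. Using this space in Section 5 proves (a) and (b). The proof of (c) uses only these two parts, Lemma 4 and Proposition 6.

*Ultrametricity.* The inequalities $z_{uw}\ge\min(z_{uv},z_{vw})$ are preserved by sampling, by the flow, and by every transition. They define a closed subset of $\widehat{\mathcal W}$. By (b), the limiting path stays in that subset. ∎

## 10. Scope

We have treated a fixed number of vertices and a diffuse immigration source. The variable-size, atomic-source and type-selection variants in [9] are not covered. For general rates we do not identify $\pi$ in closed form. Sharpness is proved for the resampling rule of [9], namely $p=1$. For that rule the optimal constant in (H) lies between $d/50$ and $2d$, and we have not determined it.

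## References

1. S. Athreya, F. den Hollander, A. Röllin, *Graphon-valued stochastic processes from population genetics*, Ann. Appl. Probab. 31 (2021), 1724–1745.
2. S. Athreya, F. den Hollander, A. Röllin, *Co-evolving vertex and edge dynamics in dense graphs*, arXiv:2504.06493.
3. C. Barnes, L. Mytnik, Z. Sun, *Wright–Fisher stochastic heat equations with irregular drifts*, arXiv:2402.11160.
4. F. Bienvenu, F. Débarre, A. Lambert, *The split-and-drift random graph, a null model for speciation*, Stochastic Process. Appl. 129 (2019), 2010–2048.
5. P.-É. Chaudru de Raynal, *Weak well posedness for hypoelliptic stochastic differential equation with singular drift: a sharp result*, arXiv:1606.05458.
6. S. N. Ethier, T. G. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.
7. V. Féray, K. Rivera-Lopez, *Up-down chains and scaling limits: application to permuton- and graphon-valued diffusions*, arXiv:2512.20338.
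8. F. Garbe, J. Hladký, M. Šileikis, F. Skerman, *From flip processes to dynamical systems on graphons*, arXiv:2201.12272.
9. A. Greven, F. den Hollander, A. Klimovsky, A. Winter, *Continuum graph dynamics via population dynamics: well-posedness, duality and equilibria*, arXiv:2311.00173.
10. A. Greven, F. den Hollander, A. Klimovsky, A. Winter, *The grapheme-valued Wright–Fisher diffusion with mutation*, arXiv:2308.11598.
11. J. Koskela, O. Tough, *Well-posedness for Wright–Fisher SPDEs with measurable drift*, arXiv:2609.23518.
12. L. Lovász, *Large Networks and Graph Limits*, American Mathematical Society, 2012.
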